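\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title{Betti numbers of smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the construction problem for the Betti numbers of smooth complex projective varieties in every dimension, up to an additive constant in the even degrees. For threefolds with $b_2\geq 2$, we solve it exactly.
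\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a compact connected K\"ahler manifold of dimension $n$. By Poincar\'e duality, Hodge symmetry and the hard Lefschetz theorem, its Betti numbers satisfy
\begin{equation}\label{formal}
b_0=1,\qquad b_k=b_{2n-k},\qquad b_{2j+1}\in 2\Z,\qquad b_k\geq b_{k-2}\ \text{ for }k\leq n.
\end{equation}
A vector $(b_0,\ldots,b_{2n})$ of non-negative integers with these properties is called a \textit{formal Betti vector} of dimension $n$. The construction problem for Betti numbers asks which of these vectors come from K\"ahler manifolds, or from smooth projective varieties, see \cite{Sim04,Sch15}. Schreieder obtained the following answer outside the middle degree.

\begin{theorem}\label{Schreieder}\cite[Cor.~4]{Sch15}
Let $(b_0,\ldots,b_{2n})$ be a formal Betti vector such that $b_{2j}-b_{2j-2}\geq j(n^2-2n+5)/8$ for all $j<n/2$. Then some smooth projective variety $X$ of dimension $n$ satisfies $b_k(X)=b_k$ for all $k\neq n$.
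\end{theorem}

These varieties are cut out by ample divisors in a variety of larger dimension, and the method gives no control over $b_n$. For the full vector, Schreieder showed that the universal linear inequalities all follow from \eqref{formal} \cite[Sec.~1.3]{Sch15}. Later, Paulsen and Schreieder realized every formal Hodge diamond, and hence every formal Betti vector, modulo any given integer \cite[Thm.~2]{PS19}. Neither result shows that a given vector occurs. Some vectors do not: for K\"ahler fourfolds with $b_2=1$, the number $b_3$ is bounded in terms of $b_4$ \cite[Sec.~1.4]{Sch15}.

We prove that all Betti numbers, including the middle one, can be prescribed exactly, under a condition which is linear in $n$. Theorem~\ref{precise} gives a sharper statement, which holds within every bimeromorphism class.

\begin{theorem}\label{main}
Let $(b_0,\ldots,b_{2n})$ be a formal Betti vector such that
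\begin{equation*}
b_{2j}-b_{2j-2}\geq 3n\qquad\text{for all }1\leq j\leq n/2.
\end{equation*}
Then there is a smooth projective variety $X$ of dimension $n$ with $b_k(X)=b_k$ for all $k$. It can be chosen birational to $C\times\PP^{n-1}$, where $C$ is any curve of genus $b_1/2$.
\end{theorem}

\begin{corollary}\label{corollary}
Let $n$ be a positive integer.
\begin{enumerate}[label=(\roman*)]
\item For every formal Betti vector $(b_0,\ldots,b_{2n})$, there is a smooth projective variety $X$ of dimension $n$ such that $b_k(X)=b_k$ for odd $k$, and $0\leq b_k(X)-b_k\leq 3n^2/2$ for even $k$.
\item Every compact connected K\"ahler manifold of dimension $n$ has an iterated blow-up whose Betti numbers are those of a smooth projective variety.
\end{enumerate}
\end{corollary}

Our second result shows what can happen when the differences $b_{2j}-b_{2j-2}$ are small. Already in dimension three, a restriction of arithmetic nature appears.

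\begin{theorem}\label{threefolds}
Consider a formal Betti vector of dimension $3$ with $b_2\geq 2$, and write $b_1=2q$ and $b_3=2q+2g$. It comes from a compact connected K\"ahler threefold if and only if one of the following conditions holds:
\begin{enumerate}[label=(\roman*)]
\item $g=0$ or $g\geq q-1$;
\item $b_2=3$ and $g$ is a triangular number, i.e.\ $g=\binom{d}{2}$ for some integer $d\geq 2$;
\item $b_2\geq 4$.
\end{enumerate}
In each case, the threefold can be chosen projective.
\end{theorem}

\begin{remark}
By Theorem~\ref{threefolds}, the bound $3n$ in Theorem~\ref{main} cannot be replaced by $2$, and the optimal bound for $n=3$ is $3$. We do not know the optimal bound for $n\geq 4$, and we do not classify the vectors below it. The only threefolds not covered by Theorem~\ref{threefolds} are those with $b_2=1$. They satisfy $b_1=0$, and we do not know which values of $b_3$ they attain.
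\end{remark}

\begin{remark}
Voisin found compact K\"ahler manifolds for which no smooth bimeromorphic model has the homotopy type of a projective manifold \cite{Voi06}. Corollary~\ref{corollary} shows that Betti numbers can never detect this phenomenon.
\end{remark}

\subsection{Outline of the argument}
We work with the primitive Betti numbers $p_k=b_k-b_{k-2}$, where $k\leq n$. Following Paulsen and Schreieder \cite[Sec.~3]{PS19}, we change them by blow-ups over a point, with centers inside projective bundles that arise as exceptional divisors. Every such blow-up also changes several other $p_k$. Modulo an integer, these side effects disappear when the blow-up is repeated often enough. For Theorem~\ref{main}, they have to stay bounded while the desired change is arbitrarily large.

We achieve this by using quadric bundles over $\PP^1$ as centers. The middle Betti number of such a bundle of dimension $m$ is governed by the number of singular fibers, while all its other Betti numbers are fixed. A single blow-up thus raises $p_{m+2}$ by a freely chosen amount, with side effects that depend only on $m$ and $n$.

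For $m\leq n-3$, the quadric bundles embed into the exceptional divisor over any smooth rational curve. The middle degree corresponds to $m=n-2$. Here the quadric bundle is a hypersurface in the exceptional divisor, so we need a rational curve with a prescribed normal bundle, which may be very unbalanced. We produce this curve by four blow-ups whose centers have fixed Betti numbers.

To prove Theorem~\ref{threefolds}, suppose that $b_2\leq 3$ and $0<g<q-1$. Then the Albanese morphism is a fibration over a curve, whose general fiber is $\PP^2$ or a fake projective plane. Using Mori's classification of extremal contractions, we show that the threefold is the blow-up of a smooth fiber bundle along a curve in one fiber. On both kinds of planes, the genus of a smooth curve is a triangular number.

\subsection{Conventions and notation}
Varieties are defined over $\C$, and K\"ahler manifolds are compact and connected. We put $b_k=0$ for $k<0$. For a K\"ahler manifold $X$ of dimension $n$ and $k\leq n$, we write $p_k(X):=b_k(X)-b_{k-2}(X)$. The projective bundle $\PP(W)$ parametrizes lines in the fibers of $W$. We denote by $P(V)\in\Z[t]$ the virtual Poincar\'e polynomial \cite[Sec.~4.5]{Ful93}. It equals $\sum b_k(V)t^k$ if $V$ is smooth and projective, it is additive in stratifications, and it is multiplicative in Zariski locally trivial fibrations. An irreducible projective surface is called \textit{irregular} if its resolutions have $b_1\neq 0$. A prime divisor on a variety fibered over a curve is called \textit{vertical} if it lies in a fiber.

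\section{Preliminaries}
\subsection{Blow-ups}
\begin{lemma}\label{blowup}
Let $X$ be a K\"ahler manifold of dimension $n$, and let $X'$ be its blow-up along a connected submanifold $Z$ of codimension $c\geq 2$. Then
\begin{equation*}
p_k(X')-p_k(X)=b_{k-2}(Z)-b_{2n-k}(Z)\qquad\text{for all }k\leq n.
\end{equation*}
\end{lemma}
\begin{proof}
By \cite[Thm.~7.31]{Voi02}, we have $b_k(X')=b_k(X)+\sum_{i=1}^{c-1}b_{k-2i}(Z)$. Hence, the left hand side equals $b_{k-2}(Z)-b_{k-2c}(Z)$. Poincar\'e duality on $Z$ gives $b_{k-2c}(Z)=b_{2n-k}(Z)$.
\end{proof}

We call this difference the \textit{contribution} of $Z$ to $p_k$. For example, $Z\cong\PP^d$ contributes $1$ to $p_{2j}$ for $1\leq j\leq\min(d+1,n-d-1)$, and $0$ to the other primitive Betti numbers.

\begin{definition}
Let $m\geq 1$ and $\beta\geq 0$. A smooth projective variety $Z$ of dimension $m$ is \textit{of type $(m,\beta)$} if
\begin{equation*}
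P(Z)=(1+t^2)(1+t^2+\cdots+t^{2m-2})+\beta t^m.
\end{equation*}
\end{definition}

For instance, a $\PP^{m-1}$-bundle over $\PP^1$ is of type $(m,0)$.

\begin{lemma}\label{contributions}
Fix $n\geq 3$. There are integers $\tau_m(j)$, for $1\leq m\leq n-2$ and $1\leq j\leq n/2$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Blowing up a center of type $(m,\beta)$ in a K\"ahler manifold of dimension $n$ adds $\tau_m(j)$ to each $p_{2j}$, adds a further $\beta$ to $p_{m+2}$, and has no other effect on the primitive Betti numbers.
\item Both $\tau_1(j)$ and $\tau_{n-2}(j)$ equal $1$ for $j\leq 2$, and $0$ for $j\geq 3$.
\item The sum $\sum_{m=1}^{n-2}\tau_m(j)$ equals $n-2$ for $j=1$, and $2(n-2j+1)$ for $j\geq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_{m,i}$ be the coefficient of $t^{2i}$ in $(1+t^2)(1+t^2+\cdots+t^{2m-2})$. It is $1$ for $i\in\{0,m\}$, it is $2$ for $0<i<m$, and it is $0$ otherwise. Set
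\begin{equation*}
\tau_m(j):=a_{m,j-1}-a_{m,n-j}.
\end{equation*}
For $k\leq n$ we have $2n-k>m$. Thus, the term $\beta t^m$ enters the formula of Lemma~\ref{blowup} only through $b_{k-2}(Z)$ with $k=m+2$. This gives (i), and (ii) can be read off from the values of $a_{m,i}$.

We have $\tau_m(1)=1$ for all $m$. Moreover, $\sum_{m=1}^{n-2}a_{m,i}=2(n-i)-3$ for $1\leq i\leq n-2$. If $j\geq 2$, then both $j-1$ and $n-j$ lie in this range, and (iii) follows by subtraction.
\end{proof}

\subsection{Quadric bundles over curves}
The cohomology of quadric bundles is classical, cf.\ \cite{Bea77}. For the bundles that we need, it can be computed directly.

\begin{construction}\label{quadric}
Let $C$ be a smooth projective curve, let $m\geq 1$, and let $W$ be a direct sum of $m+1$ line bundles on $C$. The summands give homogeneous coordinates on the fibers of $\PP(W)$. We define $Z\subset\PP(W)$ by
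\begin{align*}
x_1y_1+\cdots+x_ry_r+\varphi z^2&=0\qquad\text{if }m=2r,\\
x_1y_1+\cdots+x_ry_r+w^2+\varphi z^2&=0\qquad\text{if }m=2r+1.
\end{align*}
Here $\varphi$ is a non-zero section of a line bundle on $C$ with only simple zeros, and the line bundles are chosen such that all terms take values in the same line bundle.

Let $B\subset Z$ be the locus where all $x_i$ and $y_i$ vanish. For even $m$, it is the zero set of $\varphi$, and we set $\beta:=\#B$. For odd $m$, it is a smooth double cover of $C$. In this case, we require $B$ to be connected, and we set $\beta:=b_1(B)-b_1(C)$.
\end{construction}

\begin{lemma}\label{quadric_Betti}
The variety $Z$ from Construction~\ref{quadric} is smooth of dimension $m$, and
\begin{equation*}
P(Z)=P(C)(1+t^2+\cdots+t^{2m-2})+\beta t^m.
\end{equation*}
\end{lemma}
\begin{proof}
The derivatives of the equation along the fibers vanish simultaneously only if $\varphi=0$ and $z$ is the only non-zero coordinate. At such a point, the derivative along $C$ is $\varphi'z^2\neq 0$. Thus, $Z$ is smooth.

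Suppose that $r\geq 1$, and let $Z'\subset Z$ be given by $x_r=y_r=0$. On the open subset $\{x_r\neq 0\}$ of $Z$, we can solve for $y_r$. This subset is therefore a vector bundle of rank $m-1$ over $C$. Its complement consists of the section on which only $y_r$ is non-zero, and of a line bundle over $Z'$. Hence,
\begin{equation*}
P(Z)=P(C)(1+t^{2m-2})+t^2P(Z').
\end{equation*}
Induction on $r$ yields
\begin{equation*}
P(Z)=P(C)\sum_{i=0}^{r-1}\left(t^{2i}+t^{2(m-1-i)}\right)+t^{2r}P(B).
\end{equation*}
It remains to insert $P(B)=\beta$ for even $m$, and $P(B)=P(C)+\beta t$ for odd $m$.
\end{proof}

\begin{corollary}\label{centers}
Let $m\geq 1$ and $\beta\geq 0$, where $\beta$ is even if $m$ is odd.
\begin{enumerate}[label=(\roman*)]
\item There is a vector bundle $W$ of rank $m+1$ on $\PP^1$ such that $\PP(W)$ contains a smooth variety of type $(m,\beta)$.
\item Suppose that $m$ is odd, or that $\beta$ is even and positive. Then we can take $W=\OO^{\oplus m}\oplus\OO(-s)$ for some $s\geq 1$.
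\end{enumerate}
\end{corollary}
\begin{proof}
Take $W=\OO^{\oplus m}\oplus\OO(-s)$, let $z$ belong to the last summand, and let $\varphi$ have degree $2s$. By Lemma~\ref{quadric_Betti}, $Z$ is of type $(m,2s)$ for even $m$, and of type $(m,2s-2)$ for odd $m$. This proves (ii). For $m=2r$ and arbitrary $\beta$, take $W=\OO^{\oplus r}\oplus\OO(-\beta)^{\oplus(r+1)}$, let the $x_i$ belong to the trivial summands, and let $\varphi$ have degree $\beta$. Then all terms of the equation take values in $\OO(-\beta)$, and $Z$ is of type $(m,\beta)$.
\end{proof}

\subsection{Extremal contractions and fake projective planes}
The results of this subsection are only used in Section~\ref{section_threefolds}.

\begin{theorem}\label{Mori}\cite[Thm.~3.3]{Mor82}\cite[Thm.~1.32, Thm.~3.7]{KM98}
Let $X$ be a smooth projective threefold, and let $\pi\colon X\rightarrow X'$ be a birational contraction of a $K_X$-negative extremal ray. Then $X'$ is projective, $\Q$-factorial and terminal, and every line bundle of degree zero on the ray descends to $X'$. The exceptional locus is a prime divisor $E$, and one of the following holds:
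\begin{enumerate}[label=(\alph*)]
\item $X'$ is smooth, and $\pi$ is the blow-up of a smooth curve;
\item $\pi(E)$ is a point, and $E$ is a plane or a quadric with normal bundle $\OO(-1)$;
\item $\pi(E)$ is a point, and $E$ is a plane with normal bundle $\OO(-2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Fujita}\cite[Ch.~I, Sec.~4, Sec.~5]{Fuj90}
Let $L$ be an ample line bundle on an integral projective surface $S$, and suppose that $h^0(S,L)\geq L^2+2$. Then equality holds, and $L$ embeds $S$ as a surface of minimal degree. In particular, $S$ is rational, and $S\cong\PP^2$ if $L^2=1$.
\end{theorem}

A \textit{fake projective plane} is a smooth projective surface $F\not\cong\PP^2$ with the Betti numbers of $\PP^2$. It satisfies $\chi(\OO_F)=1$ and $K_F^2=9$. It is a ball quotient \cite{Yau77}. Thus, $K_F$ is ample, and $F$ is rigid \cite{CV60}.

\begin{theorem}\label{Keum}\cite{PY07,CS10}\cite[Thm.~1.1]{Keu08}
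Let $\sigma$ be a non-trivial automorphism of a fake projective plane $F$. Then $\sigma$ has order $3$ or $7$, it has finitely many fixed points, and the resolutions of $F/\langle\sigma\rangle$ have positive Kodaira dimension.
\end{theorem}

\section{Betti numbers of K\"ahler threefolds}\label{section_threefolds}
The restrictions in Theorem~\ref{threefolds} come from the following structure result.

\begin{theorem}\label{structure}
Let $X$ be a K\"ahler threefold with $b_1(X)=2q$, $b_2(X)\leq 3$ and $b_3(X)=2q+2g$, where $0<g<q-1$. Then there is a smooth fiber bundle $X'\rightarrow C$ over a curve of genus $q$, whose fiber is $\PP^2$ or a fake projective plane, such that $X$ is the blow-up of $X'$ along a smooth curve of genus $g$ in a fiber.
\end{theorem}

Until this theorem is proved, $X$ is a threefold satisfying its hypotheses.

\begin{lemma}\label{Albanese}
The threefold $X$ is projective, and it admits a fibration $f\colon X\rightarrow C$ over a curve of genus $q$ with the following properties.
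\begin{enumerate}[label=(\roman*)]
\item A general fiber $F$ is $\PP^2$ or a fake projective plane.
\item Some vertical prime divisor $T\subset X$ is irregular.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta\neq 0$ be a holomorphic 1-form on a K\"ahler manifold of dimension at least two. The class of $i\eta\wedge\overline{\eta}$ is non-zero and has square zero, so $h^{1,1}\geq 2$. Since $b_2(X)\leq 3$, it follows that $h^{2,0}(X)=0$. Thus, $X$ is projective, and its Albanese morphism is a fibration $f\colon X\rightarrow C$ over a smooth curve of genus $q$.

Let $j\colon U\hookrightarrow C$ be the set of regular values of $f$, and put $V:=R^2f_*\Q\vert_U$. By the decomposition theorem \cite{BBD82}, $H^1(C,j_*V)$ is a summand of $H^3(X,\Q)$. The Euler characteristic of $j_*V$ is at most $b_2(F)(2-2q)$. An ample class spans a trivial summand of $V$, so $H^0(C,j_*V)$ and $H^2(C,j_*V)$ are non-zero. Therefore,
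\begin{equation*}
b_2(F)(2q-2)+2\leq b_3(X)<4q-2.
\end{equation*}
This forces $b_2(F)=1$. The first paragraph then shows $b_1(F)=0$, which proves (i).

The sheaf $R^1f_*\Q$ has finite support. The sheaf $R^2f_*\Q$ contains the constant sheaf spanned by an ample class, and the quotient has finite support. Hence, $H^2(C,R^1f_*\Q)=0$ and $\dim H^1(C,R^2f_*\Q)\leq 2q$. As $g>0$, the Leray spectral sequence shows that the restriction of $H^3(X,\Q)$ to some fiber is non-zero. By \cite[Prop.~8.2.7]{Del74}, the restriction to this fiber has the same kernel as the pullback to the disjoint union of resolutions of its components. One of these resolutions thus has $b_1=b_3\neq 0$, which proves (ii).
\end{proof}

\begin{lemma}\label{fake}
Suppose that $F$ is a fake projective plane. Let $X'\rightarrow C$ be a projective $\Q$-factorial terminal threefold, which is birational to $X$ over $C$.
\begin{enumerate}[label=(\roman*)]
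\item If $K_{X'}$ is nef over $C$, then no vertical prime divisor of $X'$ is irregular.
\item If $X'$ is smooth and $\rho(X'/C)=1$, then $X'\rightarrow C$ is a fiber bundle with fiber $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The surface $F$ is rigid and has finite automorphism group. There is hence a ramified Galois cover $\Gamma\rightarrow C$ with group $G\subset\mathrm{Aut}(F)$, such that $X$ is birational over $C$ to
\begin{equation*}
Y:=(F\times\Gamma)/G.
\end{equation*}
For $\gamma\in\Gamma$, the stabilizer $G_\gamma$ is cyclic. The fiber of $Y$ over the image of $\gamma$ is $F/G_\gamma$ with multiplicity $\vert G_\gamma\vert$. This surface is not irregular, because $b_1(F)=0$. By Theorem~\ref{Keum}, $Y$ has only isolated cyclic quotient singularities. Resolving them torically, we obtain a smooth projective threefold $\tilde{Y}$ without irregular vertical divisors.

Suppose that $K_{X'}$ is nef over $C$. Choose a common resolution $\mu\colon M\rightarrow\tilde{Y}$, $\nu\colon M\rightarrow X'$, and write
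\begin{equation*}
K_M=\mu^*K_{\tilde{Y}}+A=\nu^*K_{X'}+A'.
\end{equation*}
The divisors $A$ and $A'$ are effective, and their components are exactly the exceptional divisors of $\mu$ and of $\nu$, respectively. Since $A-A'$ is $\mu$-nef and $\mu_*(A'-A)\geq 0$, the negativity lemma \cite[Lem.~3.39]{KM98} gives $A'\geq A$. Thus, every prime divisor of $X'$ appears on $\tilde{Y}$, which proves (i).

In the situation of (ii), all fibers of $X'$ are irreducible, and $K_{X'}$ is ample over $C$. Suppose that $m:=\vert G_\gamma\vert>1$ for some $\gamma$. Then $F/G_\gamma$ is not ruled by Theorem~\ref{Keum}. Exceptional divisors over a smooth variety are ruled \cite[Thm.~VI.1.2]{Kol96}, so this divisor appears on $X'$. Hence, $X'$ has a fiber of the form $mS$. As $\OO_S(S)$ is numerically trivial, we get
\begin{equation*}
1=\chi(\OO_F)=\chi(\OO_{mS})=m\chi(\OO_S),
\end{equation*}
which is absurd. Therefore, $G$ acts freely on $\Gamma$, and $Y\rightarrow C$ is a fiber bundle. Now both $Y$ and $X'$ are relative canonical models of $X$ over $C$, so they are isomorphic.
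\end{proof}

\begin{construction}\label{contraction}
We have $\rho(X/C)\leq b_2(X)-1\leq 2$. If $\rho(X/C)=1$, we let $\pi\colon X\rightarrow X'$ be the identity. Suppose that $\rho(X/C)=2$. The divisor $K_X$ is not nef over $C$. This is clear if $F\cong\PP^2$, and it follows from Lemma~\ref{Albanese}(ii) and Lemma~\ref{fake}(i) otherwise. We let $\pi\colon X\rightarrow X'$ be the contraction of a $K_X$-negative extremal ray over $C$. Then $\rho(X'/C)=1$, so $X'$ is not a curve. Since $b_2(F)=1$, the morphism $\pi$ is finite on $F$. Thus, $\pi$ is one of the contractions in Theorem~\ref{Mori}, and its exceptional divisor $E$ is vertical.

In both cases, $X'$ is $\Q$-factorial and terminal with $\rho(X'/C)=1$. In particular, its fibers over $C$ are irreducible and Cohen--Macaulay.
\end{construction}

\begin{lemma}\label{plane}
Suppose that $F\cong\PP^2$. Then all fibers of $X'\rightarrow C$ are rational surfaces. If $X'$ is smooth, then it is a $\PP^2$-bundle over $C$.
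\end{lemma}
\begin{proof}
By Tsen's theorem, there is a divisor $H$ on $X$ that restricts to a line on $F$. Its image $H'$ on $X'$ is ample over $C$. Suppose that $H'$ is Cartier along a fiber $X'_c$. Then $H'^2\cdot X'_c=1$, so $X'_c$ is generically reduced, and hence integral. Semicontinuity gives $h^0(X'_c,H')\geq 3$, and so $X'_c\cong\PP^2$ by Theorem~\ref{Fujita}. This settles the case where $X'$ is smooth.

In case (b) of Theorem~\ref{Mori}, a line $\ell\subset E$ satisfies $E\cdot\ell=-1$. Thus, $H+(H\cdot\ell)E$ descends to $X'$, and $H'$ is again Cartier. It remains to treat the fiber $X'_c$ through $\pi(E)$ in case (c). Here $E\cdot\ell=-2$, so the same argument shows that $L:=2H'$ is Cartier. Numerically over $C$, we have
\begin{equation*}
K_X\equiv-\tfrac{3}{2}\pi^*L+\tfrac{1}{2}E.
\end{equation*}
Write $X_c=aE+bS$, where $S$ is a prime divisor. The equation $H^2\cdot X_c=1$ shows that $a$ and $b$ are coprime. The equation $X_c\cdot\ell=0$ shows that $b$ divides $2a$. Hence, $b\leq 2$. If $b=2$, then $a$ is odd, $(\pi^*L)^2\cdot S=2$, and $S\equiv-\frac{a}{2}E$ over $C$. We obtain
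\begin{equation*}
(K_X+S)^2\cdot S=\frac{9}{2}+\left(\frac{1-a}{2}\right)^2E^2\cdot S,
\end{equation*}
which is not an integer. Thus, $b=1$, and $X'_c$ is integral. As $L^2\cdot X'_c=4$ and $h^0(X'_c,L)\geq 6$, this fiber is rational by Theorem~\ref{Fujita}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
No vertical prime divisor of $X'$ is irregular. If $F\cong\PP^2$, this is Lemma~\ref{plane}. Otherwise, $K_{X'}$ is ample over $C$, and Lemma~\ref{fake}(i) applies. The irregular divisor $T$ from Lemma~\ref{Albanese} is therefore contracted by $\pi$. This is only possible in case (a) of Theorem~\ref{Mori}. Hence, $X'$ is smooth, and $\pi$ is the blow-up of a smooth curve $D$ in a fiber. By Lemma~\ref{fake}(ii) and Lemma~\ref{plane}, $X'\rightarrow C$ is a fiber bundle with fiber $F$. In particular, $b_3(X')=2q$, and so $D$ has genus $g$.
\end{proof}

\subsection{Application to the construction problem}
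\begin{proof}[Proof of Theorem~\ref{threefolds}]
Let $X$ be a K\"ahler threefold whose Betti numbers satisfy neither (i) nor (iii). By Theorem~\ref{structure}, we have $b_2(X)=3$, and $g$ is the genus of a smooth curve $D$ on $F$, where $F$ is $\PP^2$ or a fake projective plane. The lattice $H^2(F,\Z)/\mathrm{torsion}$ is generated by an ample class $h$ with $h^2=1$, and $K_F\equiv\pm 3h$. If $D\equiv eh$, then adjunction gives
\begin{equation*}
g=\frac{e(e\pm 3)}{2}+1=\frac{(e\pm 1)(e\pm 2)}{2}.
\end{equation*}
Thus, (ii) holds.

For the converse, fix a curve $C$ of genus $q$. Blowing up a point raises $b_2$ by one and preserves $b_1$ and $b_3$. In each case, it thus suffices to treat the smallest value of $b_2$.

In case (i), we take $C\times\PP^2$ if $g=0$. If $g>0$ and $g\geq q-1$, then $C$ has a connected double cover $B$ with $2(g-q+1)$ branch points, and $B$ has genus $q+g$. This cover is given by a line bundle $\mathcal{L}$ and a section $\varphi$ of $\mathcal{L}^2$. We apply Construction~\ref{quadric} with $m=3$ and $W=\OO^{\oplus 3}\oplus\mathcal{L}^{-1}$. By Lemma~\ref{quadric_Betti}, the resulting threefold has $b_1=2q$, $b_2=2$ and $b_3=2q+2g$.

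In case (ii), we blow up a smooth plane curve of degree $d+1$ in a fiber of $C\times\PP^2\rightarrow C$.

In case (iii), we first blow up a point $x\in C\times\PP^2$. In the plane through $x$, we choose a general curve of degree $g+2$ with multiplicity $g$ at $x$. Its strict transform is smooth of genus $\binom{g+1}{2}-\binom{g}{2}=g$, and blowing it up gives the required threefold with $b_2=4$.
\end{proof}

\section{Proof of the main result}
\begin{theorem}\label{precise}
Let $X$ be a K\"ahler manifold of dimension $n\geq 3$. Let $d_2,\ldots,d_n$ be non-negative integers, such that $d_k$ is even for odd $k$, and such that for $1\leq j\leq n/2$
\begin{equation*}
d_{2j}\geq\begin{cases}
2n+2&\text{if }j=1,\\
3n-4&\text{if }j=2,\\
2(n-2j)+4&\text{if }j\geq 3.
\end{cases}
\end{equation*}
Then there is a composition $X'\rightarrow X$ of blow-ups along smooth centers, all lying over a finite subset of $X$, such that
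\begin{equation*}
p_k(X')=p_k(X)+d_k\qquad\text{for all }2\leq k\leq n.
\end{equation*}
\end{theorem}

Before proving this, we deduce the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be a curve of genus $b_1/2$. For $n=1$, we take $C$. For $n=2$, we blow up $b_2-2$ points of $C\times\PP^1$. For $n\geq 3$, the variety $C\times\PP^{n-1}$ has $p_1=b_1$, $p_2=1$, and $p_k=0$ for $3\leq k\leq n$. We apply Theorem~\ref{precise} to it, with $d_2=b_2-2$ and $d_k=b_k-b_{k-2}$ for $k\geq 3$. The hypotheses hold, since $d_2\geq 3n-1\geq 2n+2$, and since $d_{2j}\geq 3n$ for $j\geq 2$. Blow-ups preserve $b_1$ and projectivity, and the primitive Betti numbers determine all Betti numbers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary}]
For (i), we apply Theorem~\ref{main} to the formal Betti vector in which each $b_{2j}$ is replaced by $b_{2j}+3n\min(j,n-j)$. For (ii), it suffices by Theorem~\ref{main} to find an iterated blow-up with $p_{2j}\geq 3n$ for all $1\leq j\leq n/2$. If $n\geq 3$, we use Theorem~\ref{precise} with $d_k=3n$ for even $k$ and $d_k=0$ for odd $k$. If $n=2$, we blow up six points, and if $n=1$, there is nothing to do.
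\end{proof}

From here on, $X$ denotes a K\"ahler manifold of dimension $n\geq 3$. We have to embed the varieties of Corollary~\ref{centers} into blow-ups of $X$ whose Betti numbers do not depend on $\beta$. Below the middle degree, this is easy.

\begin{lemma}\label{below_middle}
Let $R\subset X$ be a smooth rational curve. Let $1\leq m\leq n-3$ and $\beta\geq 0$, where $\beta$ is even if $m$ is odd. Then the exceptional divisor of the blow-up along $R$ contains a smooth variety of type $(m,\beta)$.
\end{lemma}
\begin{proof}
Let $N$ be the normal bundle of $R$, and choose $W$ as in Corollary~\ref{centers}(i). For $e\gg 0$, the bundle $\mathcal{H}om(W(-e),N)$ is globally generated. A general section of it drops rank in codimension $(n-1)-(m+1)+1\geq 2$, and hence nowhere on $R$. It thus defines an embedding of $\PP(W)$ into the exceptional divisor $\PP(N)$.
\end{proof}

For the middle degree, we need the following replacement.

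\begin{proposition}\label{middle}
Let $x\in X$, and let $s\geq 1$. There is a sequence of five blow-ups over $x$, whose centers are
\begin{equation*}
\text{a point},\qquad\PP^{n-2},\qquad\PP^1,\qquad\text{a }\PP^{n-3}\text{-bundle over }\PP^1,\qquad\PP^1,
\end{equation*}
and whose last exceptional divisor is the projective bundle $\PP(\OO^{\oplus(n-2)}\oplus\OO(-s))$ over $\PP^1$.
\end{proposition}

\begin{construction}\label{tower}
Let $X_1$ be the blow-up of $X$ at $x$. Let $X_2$ be the blow-up of $X_1$ along a hyperplane in the exceptional divisor. This center has codimension two, so the exceptional divisor $D\subset X_2$ is a $\PP^1$-bundle over $\PP^{n-2}$. Let $R\subset D$ be a fiber. Its normal bundle $N$ in $X_2$ has the subbundle $N_{R/D}\cong\OO^{\oplus(n-2)}$ with quotient $\OO(-1)$. Since $H^1(\PP^1,\OO(1))=0$, we get
\begin{equation*}
N\cong\OO^{\oplus(n-2)}\oplus\OO(-1).
\end{equation*}
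Let $X_3$ be the blow-up of $X_2$ along $R$, with exceptional divisor $E=\PP(N)$. The summand $\OO(-1)\subset N$ defines a section $\Sigma\subset E$ of $E\rightarrow R$.

Set $e:=\max(s-2,0)$, and choose a surjection
\begin{equation*}
\lambda\colon N\longrightarrow\OO(e-1).
\end{equation*}
For $e=0$, we take the projection. For $e\geq 1$, we take two forms of degrees $e-1$ and $e$ without common zero, and use them on the first and on the last summand. Then $S:=\PP(\ker\lambda)$ is a $\PP^{n-3}$-bundle over $\PP^1$ and a smooth divisor in $E$. Let $X_4$ be the blow-up of $X_3$ along $S$. The strict transform $E'$ of $E$ maps isomorphically to $E$, and we denote by $\Sigma'\subset E'$ the curve corresponding to $\Sigma$.
\end{construction}

\begin{lemma}\label{normal_bundle}
The normal bundle of $\Sigma'$ in $X_4$ is $\OO(1)^{\oplus(n-2)}\oplus\OO(-1-e)$.
\end{lemma}
\begin{proof}
Inside $E'\cong\PP(N)$, we have
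\begin{equation*}
N_{\Sigma'/E'}\cong\mathcal{H}om(\OO(-1),N/\OO(-1))\cong\OO(1)^{\oplus(n-2)}.
\end{equation*}
The normal bundle of $E$ in $X_3$ is the tautological bundle $\OO_E(-1)$, which has degree $-1$ on $\Sigma$. The divisor $S$ is the zero locus of the map from $\OO_E(-1)$ to the pullback of $\OO(e-1)$ that is induced by $\lambda$. Hence, $\OO_E(S)$ has degree $e$ on $\Sigma$. The normal bundle of $E'$ in $X_4$ is $\OO_E(-1)\otimes\OO_E(-S)$. We thus obtain an exact sequence
\begin{equation*}
0\longrightarrow\OO(1)^{\oplus(n-2)}\longrightarrow N_{\Sigma'/X_4}\longrightarrow\OO(-1-e)\longrightarrow 0.
\end{equation*}
It splits, because $H^1(\PP^1,\OO(e+2))=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{middle}]
The first four blow-ups are those of Construction~\ref{tower}. If $s\geq 2$, then $N_{\Sigma'/X_4}$ is the twist of $\OO^{\oplus(n-2)}\oplus\OO(-s)$ by $\OO(1)$, according to Lemma~\ref{normal_bundle}. We then take $\Sigma'$ as the fifth center. If $s=1$, we take a fiber of $D\rightarrow\PP^{n-2}$ different from $R$. The morphism $X_4\rightarrow X_2$ is an isomorphism near this curve, so its normal bundle is $\OO^{\oplus(n-2)}\oplus\OO(-1)$.
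\end{proof}

It remains to add up the contributions of the centers.

\begin{proof}[Proof of Theorem~\ref{precise}]
Let $\beta_1,\ldots,\beta_{n-2}$ be non-negative integers, to be chosen below, such that
\begin{equation}\label{parity}
\beta_m\text{ is even if }m\text{ is odd},\qquad\beta_{n-2}\text{ is even and positive if }n\text{ is even}.
\end{equation}
Fix two distinct points $x,y\in X$.

We first blow up $y$, and denote the exceptional divisor by $E_y\cong\PP^{n-1}$. We then blow up $n-3$ pairwise disjoint lines $R_1,\ldots,R_{n-3}\subset E_y$. By Lemma~\ref{below_middle}, the exceptional divisor over $R_m$ contains a smooth variety $Z_m$ of type $(m,\beta_m)$. Over $x$, we perform the five blow-ups of Proposition~\ref{middle}. By Corollary~\ref{centers}(ii), we can choose $s$ such that the last exceptional divisor contains a smooth variety $Z_{n-2}$ of type $(n-2,\beta_{n-2})$. The varieties $Z_1,\ldots,Z_{n-2}$ are pairwise disjoint, and we blow up all of them.

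Besides the $Z_m$, we have used two points and one $\PP^{n-2}$, each of which contributes $1$ to $p_2$ only. We have also used $n-1$ centers of type $(1,0)$ and one center of type $(n-2,0)$. By Lemma~\ref{contributions}, the total effect is to add $\beta_m$ to $p_{m+2}$ for each $m$, and to add a further $c_j$ to $p_{2j}$ for each $1\leq j\leq n/2$, where
\begin{equation*}
c_j=\begin{cases}
3+n+(n-2)=2n+1&\text{if }j=1,\\
n+2(n-3)=3n-6&\text{if }j=2,\\
2(n-2j+1)&\text{if }j\geq 3.
\end{cases}
\end{equation*}
These numbers do not depend on the $\beta_m$. The hypothesis of the theorem says that
\begin{equation*}
d_2\geq c_1+1,\qquad d_{2j}\geq c_j+2\quad\text{for }2\leq j\leq n/2.
\end{equation*}

Put $\varepsilon:=1$ if $n$ is even and $d_n-c_{n/2}$ is odd, and put $\varepsilon:=0$ otherwise. We now choose
\begin{equation*}
\beta_m:=d_{m+2}\quad\text{for odd }m,\qquad\beta_{2j-2}:=d_{2j}-c_j-\varepsilon\quad\text{for }2\leq j\leq n/2.
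\end{equation*}
The numbers $\beta_{2j-2}$ are positive, and \eqref{parity} holds by the choice of $\varepsilon$. If $\varepsilon=1$, we additionally blow up a general linear subspace $\PP^{n/2-1}\subset E_y$. It is disjoint from the lines $R_m$, since $n/2<n-1$, and it contributes $1$ to $p_{2j}$ for all $1\leq j\leq n/2$.

At this stage, $p_k$ has increased by $d_k$ for all $3\leq k\leq n$, and $p_2$ has increased by $c_1+\varepsilon\leq d_2$. Blowing up $d_2-c_1-\varepsilon$ further points gives $X'$.
\end{proof}

\end{document}
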